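\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\metric}{\mathsf{d}}
\newcommand{\topo}{\operatorname{top}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\divergence}{\operatorname{div}}

\title[Generic infinite entropy from two shears]{Generic infinite entropy for non-Lipschitz velocity fields:\\ a proof with two shears}
\author{Claude}
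\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C20, 37B40, 35Q49}
\keywords{Topological entropy, Shear flows, Baire genericity, Osgood continuity}

\begin{document}

\begin{abstract}
Johansson and Mescolini showed that the flow of a Baire generic time-periodic velocity field with a given non-Lipschitz Osgood modulus has infinite topological entropy. We give a short proof of their theorem which uses two explicit shears and no periodic orbit.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the flow
\begin{equation}\label{eq:flow}
 \frac{d}{dt}X^b_t(x)=b(t,X^b_t(x)),\qquad X^b_0(x)=x,
\end{equation}
of a velocity field $b\colon\R_+\times\T^2\to\R^2$ of period one in time, and the topological entropy of its time-one map $X_1^b$ (see Section~\ref{sec:entropy}). Lipschitz maps of the torus have finite entropy \cite{Ito70,Bow71}. With less regularity, infinite entropy becomes typical. Yano \cite{Yan80} showed this for homeomorphisms in the uniform topology, de Faria, Hazard and Tresser \cite{dFHT21} in H\"older and Sobolev topologies, and Johansson and Mescolini \cite{JM26} for flows of velocity fields. Our purpose is to give a simpler proof of the last result.

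As in \cite{JM26}, a \emph{non-Lipschitz Osgood modulus} is an increasing concave function $\omega\in C^1(\R_+;\R_+)$ with
\begin{equation}\label{eq:modulus}
 \omega(0)=0,\qquad \int_0^1\frac{ds}{\omega(s)}=\infty,\qquad \lim_{s\to0}\frac{s}{\omega(s)}=0.
\end{equation}
The velocity fields range over the Banach space $L^1_{\per}(\R_+;c_\omega(\T^2;\R^2))$, defined in Subsection~\ref{subsec:notation}. For such fields, Osgood's theorem says that \eqref{eq:flow} has a unique solution and that it depends continuously on $x$; see \cite{Osg98} and \cite[Chapter 3]{BCD11}.

\begin{theorem}[{\cite[Theorem 1.1]{JM26}}]\label{thm:main}
For every non-Lipschitz Osgood modulus $\omega$, the velocity fields $b$ with $h_{\topo}(X_1^b)=\infty$ form a residual subset of $L^1_{\per}(\R_+;c_\omega(\T^2;\R^2))$.
\end{theorem}

The proof in \cite{JM26} creates a periodic orbit by a closing lemma, modifies the field so that the flow is a translation in a tube around that orbit, and inserts a pseudo-horseshoe in the tube. None of these three constructions is needed here. After mollifying $b$, we run a vertical sine shear at the start of the period and a horizontal one at the end. The first shear spreads a nearly horizontal path over a square. The flow of $b$ is bi-Lipschitz, so it cannot flatten this square, and the path keeps some height. The second shear turns that height into many new nearly horizontal paths. All of this happens everywhere on the torus, so we never need to know where a path lands or whether it returns. The geometric argument is in Section~\ref{sec:shears}, and the theorem is deduced in Section~\ref{sec:proof}.

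\begin{remark}
It is noted in \cite{JM26} that the theorem extends to fields with zero or bounded divergence, and to higher dimensions. Our proof gives these extensions too, see Remarks~\ref{rmk:div} and~\ref{rmk:dim}.
\end{remark}

Several ingredients come from earlier work. From \cite{JM26} we keep the Baire category scheme, the device of switching off the field for a short time, and the observation that rescaled smooth fields are small in $c_\omega$; compare the H\"older rescaling principle in \cite{dFHT21}. Counting orbits by following subpaths, as in Lemma~\ref{lemma:paths}, is the standard argument for topological horseshoes \cite{Yan80,KY01,KKY01,PZ07}. Alternating sine shears are a classical model of mixing \cite{Pie94}, and oscillating shears are used to spread sets over large balls in \cite{KK09}. That strong shears force large entropy is well known for maps of standard type, through the anti-integrable limit \cite{AA90,Kni96}. The step which appears to be new is Lemma~\ref{lemma:shears}: an \emph{arbitrary} bi-Lipschitz map may be placed between the two shears, with amplitudes that depend only on its bi-Lipschitz constant and on the desired entropy.

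\subsection{Notation}\label{subsec:notation}
We write $|\cdot|$ for the maximum norm on $\R^2$, $Q_r(c)$ for the square $\{x:|x-c|\le r\}$, and $\metric$ for the induced distance on $\T^2=\R^2/(2\Z)^2$. The space $c_\omega$ is the closure of $C^\infty(\T^2;\R^2)$ in the norm
\[
 \|u\|_\omega\coloneqq\|u\|_{C^0}+\sup_{x\ne y}\frac{|u(x)-u(y)|}{\omega(\metric(x,y))}.
\]
Since $\omega(2s)\le2\omega(s)$, the Euclidean distance used in \cite{JM26} gives an equivalent norm. The space $L^1_{\per}(\R_+;c_\omega(\T^2;\R^2))$, or $L^1_{\per}c_\omega$ for short, consists of the measurable $1$-periodic maps $b\colon\R_+\to c_\omega$ with
\[
 \|b\|_{L^1_{\per}c_\omega}\coloneqq\int_0^1\|b(t,\cdot)\|_\omega\,dt<\infty.
\]
We regard velocity fields as periodic functions on $\R^2$ and solve \eqref{eq:flow} in $\R^2$; the entropy $h_{\topo}(X_1^b)$ is that of the induced map of $\T^2$. A bijection $f$ of $\R^2$ is \emph{$L$-bi-Lipschitz} if the Lipschitz constants $\Lip f$ and $\Lip f^{-1}$ are at most $L$. A \emph{path} is a continuous map defined on a non-empty compact interval, and a \emph{subpath} is its restriction to a non-empty compact subinterval.

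\section{Topological entropy}\label{sec:entropy}
Let $T$ be a continuous map of a compact metric space $(X,\metric)$ to itself.

\begin{definition}[Topological entropy \cite{AKM65}]
For a finite open cover $\alpha$ of $X$, let $C_k(\alpha)$ be the least number of sets of the form $\bigcap_{j=0}^{k-1}T^{-j}(U_j)$, with $U_j\in\alpha$, needed to cover $X$. Then
\[
 h_{\topo}(T)\coloneqq\sup_\alpha\lim_{k\to\infty}\frac1k\log C_k(\alpha).
\]
\end{definition}

This quantity is unchanged when $T$ is conjugated by a homeomorphism. The only other property we need is the following lower bound.

\begin{lemma}\label{lemma:paths}
Let $N\ge1$ be an integer, $r>0$, and $\Gamma$ a non-empty family of paths in $X$. Suppose that for every $\gamma\in\Gamma$, the path $T\circ\gamma$ has $N$ subpaths which belong to $\Gamma$ and whose images are at mutual distance at least $r$. Then $h_{\topo}(T)\ge\log N$.
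\end{lemma}

\begin{proof}
Fix $\gamma\in\Gamma$. To each word $a\in\{1,\dots,N\}^k$ we assign an interval $I_a$ such that $T^k\circ\gamma|_{I_a}\in\Gamma$. The empty word gets the domain of $\gamma$, and $I_{a1},\dots,I_{aN}\subseteq I_a$ are the domains of the $N$ subpaths of $T^{k+1}\circ\gamma|_{I_a}$ given by the hypothesis. Pick $p_a\in\gamma(I_a)$. If two words $a,a'$ of length $k$ first differ in the $j$-th letter, then $\metric(T^jp_a,T^jp_{a'})\ge r$. Hence $C_{k+1}(\alpha)\ge N^k$ whenever all members of $\alpha$ have diameter less than $r$.
\end{proof}

\section{Entropy-increasing shears}\label{sec:shears}
Given integers $L,N\ge1$, we set
\begin{equation}\label{eq:amplitudes}
 M\coloneqq2L^2+1,\qquad A\coloneqq(L+N)(M+1),
\end{equation}
and define a vertical and a horizontal shear of the plane by
\[
 V(x_1,x_2)\coloneqq(x_1,\;x_2+M\sin2\pi x_1),\qquad H(x_1,x_2)\coloneqq(x_1+A\sin2\pi x_2,\;x_2).
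\]
In this section the shears have wavelength one and the torus is large. We rescale in Section~\ref{sec:proof}.

\begin{lemma}\label{lemma:shears}
Let $f\colon\R^2\to\R^2$ be $L$-bi-Lipschitz and let $T\colon\R^2\to\R^2$ be a continuous map with
\begin{equation}\label{eq:close}
 \sup_{\R^2}|T-H\circ f\circ V|\le\tfrac12.
\end{equation}
If $T$ induces a map of the torus $\R^2/(2n\Z)^2$ for some $n\ge2A$, then this map has topological entropy at least $\log N$.
\end{lemma}

\begin{proof}
We will use twice the following fact:
\begin{itemize}
\item[$(*)$] if the range of a real-valued path $g$ contains $[a,a']$, then some subpath has range exactly $[a,a']$.
\end{itemize}
To see it, restrict $g$ to the interval between two closest points of $g^{-1}(a)$ and $g^{-1}(a')$.

The \emph{width} and the \emph{height} of a planar path are the oscillations (maximum minus minimum) of its first and second coordinates. Call a path \emph{flat} if it has width $2M$ and height at most $2$. Let $\gamma$ be a flat path. For some $c\in\R^2$, it lies in the rectangle $c+[-M,M]\times[-1,1]$ and meets every vertical segment crossing this rectangle. We follow $\gamma$ through $V$, $f$ and $H$.

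\smallskip
\textbf{Step 1: $V\circ\gamma$ passes within distance $1$ of every point of $Q_{M-1}(c)$.}
Given $q\in Q_{M-1}(c)$, choose $x_1$ with $|x_1-q_1|\le1$ and $M\sin2\pi x_1=q_2-c_2$. Since $|x_1-c_1|\le M$, the path $\gamma$ contains a point $(x_1,x_2)$, and $|x_2-c_2|\le1$. Its image $V(x_1,x_2)=(x_1,\,q_2+x_2-c_2)$ is within distance $1$ of $q$.

\smallskip
\textbf{Step 2: $f\circ V\circ\gamma$ has height at least $1$ and width at most $2L(M+1)$.}
The two points $f^{-1}\big(f(c)\pm(0,2L)\big)$ are within distance $2L^2=M-1$ of $c$. By Step~1, the path $f\circ V\circ\gamma$ therefore passes within distance $L$ of both points $f(c)\pm(0,2L)$, and its height is at least $2L\ge1$. The bound on the width holds because $V\circ\gamma$ lies in $Q_{M+1}(c)$.

\smallskip
\textbf{Step 3: $T\circ\gamma$ has $N$ separated flat subpaths.}
By Step~2 and $(*)$, the path $f\circ V\circ\gamma$ has a subpath $\sigma$ of height exactly $1$. Along $\sigma$, the function $\sin2\pi x_2$ takes both values $\pm1$. Thus $H\circ\sigma$ has height $1$ and width at least
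\[
 2A-2L(M+1)=2N(M+1).
\]
By \eqref{eq:close}, the corresponding subpath of $T\circ\gamma$ has height at most $2$ and width at least $2N(M+1)-1$. The range of its first coordinate therefore contains $N$ closed intervals of length $2M$, separated by consecutive gaps of length $1$. Applying $(*)$ to each interval gives $N$ flat subpaths of $T\circ\gamma$. Points $p,p'$ on two different ones satisfy
\[
 1\le|p-p'|\le2N(M+1)\le2A\le n.
\]

The projection onto $\R^2/(2n\Z)^2$ preserves all distances that are at most $n$. Hence Lemma~\ref{lemma:paths} applies, with $r=1$, to the family of projections of flat paths.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Conjugating a map by a dilation does not change its bi-Lipschitz constant. We can therefore use Lemma~\ref{lemma:shears} at arbitrarily small scales with the same $M$ and $A$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
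For an integer $N\ge1$, let $\mathcal X_N$ be the interior of $\{w\in L^1_{\per}c_\omega:h_{\topo}(X_1^w)\ge\log N\}$. The entropy is infinite on $\bigcap_N\mathcal X_N$, so it is enough to prove that each $\mathcal X_N$ is dense. Fix $N$, $b\in L^1_{\per}c_\omega$ and $\eps>0$. We look for $v\in\mathcal X_N$ with $\|v-b\|_{L^1_{\per}c_\omega}<\eps$.

Mollification in space does not increase $\|\cdot\|_\omega$, and the mollifications of $u$ converge to $u$ in this norm for smooth $u$, hence for all $u\in c_\omega$. By dominated convergence, we may thus mollify $b$, cut it off in time, and assume that for some $\tau\in(0,\frac12)$
\[
 \int_0^1\Lip b(t,\cdot)\,dt<\infty\qquad\text{and}\qquad b(t,\cdot)=0\quad\text{for }t\in[0,\tau]\cup[1-\tau,1].
\]
By Gr\"onwall's inequality, $X_1^b$ is then $L$-bi-Lipschitz for some integer $L$. Let $M$ and $A$ be as in \eqref{eq:amplitudes}.

\smallskip
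\textbf{The perturbation.} For an integer $n\ge2A$, define the $1$-periodic field $v$ by
\[
 v(t,x)\coloneqq
 \begin{cases}
  \frac{M}{\tau n}\,(0,\,\sin2\pi nx_1)&\text{if }0\le t<\tau,\\[2pt]
  b(t,x)&\text{if }\tau\le t<1-\tau,\\[2pt]
  \frac{A}{\tau n}\,(\sin2\pi nx_2,\,0)&\text{if }1-\tau\le t<1.
 \end{cases}
\]
Between two points at distance $s$, the function $\frac1n\sin2\pi nx_i$ varies by at most $2\pi\min\{s,\frac1n\}$. Since $\omega$ is increasing and concave, $\min\{s,\frac1n\}\le\frac{1/n}{\omega(1/n)}\,\omega(s)$. Therefore
\begin{equation}\label{eq:small}
 \|v-b\|_{L^1_{\per}c_\omega}\le(M+A)\Big(\frac1n+2\pi\,\frac{1/n}{\omega(1/n)}\Big),
\end{equation}
and by \eqref{eq:modulus} we can fix $n$ so that this is less than $\eps$. Let $R(x)\coloneqq nx$. Solving \eqref{eq:flow} on the three time intervals gives
\begin{equation}\label{eq:factor}
 R\circ X_1^v\circ R^{-1}=H\circ f\circ V,\qquad\text{where } f\coloneqq R\circ X_1^b\circ R^{-1}\text{ is $L$-bi-Lipschitz.}
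\end{equation}

\smallskip
\textbf{The field $v$ belongs to $\mathcal X_N$.} The function $\ell(t)\coloneqq\Lip v(t,\cdot)$ is integrable on $[0,1]$. For all $w\in L^1_{\per}c_\omega$, $x\in\R^2$ and $t\in[0,1]$, we have
\[
 |X_t^w(x)-X_t^v(x)|\le\|w-v\|_{L^1_{\per}c_\omega}+\int_0^t\ell(s)\,|X_s^w(x)-X_s^v(x)|\,ds.
\]
Gr\"onwall's inequality gives $\sup|X_1^w-X_1^v|\le e^{\int_0^1\ell}\,\|w-v\|_{L^1_{\per}c_\omega}$, which is at most $\frac1{2n}$ for all $w$ in a neighborhood of $v$. For these $w$, the map $T\coloneqq R\circ X_1^w\circ R^{-1}$ satisfies \eqref{eq:close}, by \eqref{eq:factor}. It induces a map of $\R^2/(2n\Z)^2$ conjugate to $X_1^w$ on $\T^2$, so Lemma~\ref{lemma:shears} gives $h_{\topo}(X_1^w)\ge\log N$.
\end{proof}

\begin{remark}\label{rmk:div}
Mollifying in space, cutting off in time and inserting shears all preserve each of the conditions $\divergence b=0$ and $\divergence b\in L^\infty$. The proof therefore applies unchanged to the two corresponding subspaces of $L^1_{\per}c_\omega$.
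\end{remark}

\begin{remark}\label{rmk:dim}
On $\T^d$ with $d\ge3$, the same argument works with $d$ shears. Take $M=3L^2+1$ and $A=(L+N)(M+1)$. Call a path flat if its first coordinate has oscillation $2M$ and the others have oscillation at most $2$. Choose a smooth $1$-periodic curve $\varphi$ in $[-M,M]^{d-1}$ which visits every integer point of this cube, and set
\[
 V(x)=x+(0,\varphi(x_1)),\qquad H=H_1\circ\dots\circ H_{d-1},\qquad H_j(x)=x+A\sin(2\pi x_{j+1})\,e_j.
\]
Step~1 of Lemma~\ref{lemma:shears} holds with distance $2$ in place of $1$. Step~2, with the points $f(c)\pm3Le_d$, shows that the last coordinate of $f\circ V\circ\gamma$ has oscillation at least $1$, and that every coordinate has oscillation at most $2L(M+1)$. In Step~3, for $j=d-1,\dots,1$ in turn, pass to a subpath on which $x_{j+1}$ has oscillation exactly $1$, and apply $H_j$. This makes the oscillation of $x_j$ at least $2N(M+1)$ and changes no other coordinate. At the end, $x_1$ has oscillation at least $2N(M+1)$ and all other coordinates have oscillation at most $1$, so the lemma follows as before. In the definition of $v$, the rescaled shears $H_{d-1},\dots,H_1$ are run one after the other during $[1-\tau,1]$, and \eqref{eq:small} holds with $M+A$ replaced by another constant independent of $n$.
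\end{remark}

\end{document}
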